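\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{One Berry Phase and Five Ground-State Symmetries in the Linear
Icosahedral Jahn-Teller Quintet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An icosahedral electronic quintet $H$ with linear Jahn-Teller coupling is
known to admit vibronic ground states of symmetry $H$ and $A$. We prove that,
with finitely many $g$ and $h$ modes, every irreducible representation
occurs: $A$, $T_1$, $T_2$, $G$ and $H$. All five are obtained from one
potential-energy matrix by changing only the masses of the modes. The
adiabatic sheets, their intersections and all Berry phases are therefore the
same in the five cases. The triplets and the quartet realize a possibility
left open by Manini and De Los Rios.
\end{abstract}

When a degenerate electronic level interacts with the vibrations of a
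molecule, the eigenstates still carry the labels of the undistorted point
group~\cite{BP}. The label of the lowest one is the first thing to be known
about a dynamical Jahn-Teller (JT) system. The question is richest in
icosahedral symmetry, where the fivefold level $H$ of ions such as
C$_{60}^+$ couples to many modes of species $g$ and $h$.

In the classical linear models the ground state inherits the symmetry of the
electronic level. Ham traced this rule to the Berry phase~\cite{Berry,Ham}.
Ribeiro and Yuen-Zhou gave a general geometric derivation of that phase for
the models of maximal continuous symmetry~\cite{RY}, and Iwahara has recently
proved the rule for $E\otimes e$ at all couplings~\cite{Iwahara}. Quadratic
coupling can break it by creating new conical intersections~\cite{KB}. With
linear coupling, the well-known exception is $H\otimes h$, whose ground state
can become the totally symmetric singlet~$A$~\cite{DMT,Moate,LC}.

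Manini and De Los Rios~\cite{MD99} found that such a singlet can coexist with
a Berry phase in the spherical model
${\cal D}^{(2)}\otimes(d^{(2)}\oplus d^{(4)})$. They later related the choice
between $H$ and $A$ to the phases collected along the cheapest tunneling
paths~\cite{MD00}. At the end of Ref.~\cite{MD99} they raised the possibility
that, in some icosahedral system, the geometric phase enforces a ground state
which is neither totally symmetric nor of the electronic symmetry. We know of
no published example. In this work we show that the linear $H$ problem has
ground states of \emph{every} symmetry, and that no information contained in
the adiabatic potentials and wave functions can decide among them.

Let $I$ be the icosahedral rotation group. We realize $H$ as the space $V$ of
real symmetric traceless $3\times3$ matrices, with
$\langle x,x'\rangle=\tr xx'$, and call $S$ its unit sphere. The traceless
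symmetric operators on $V$ carry the representation $g\oplus2h$. We group the
modes in \emph{blocks} of $14$ coordinates of this symmetry. With $\hbar=1$
and unit force constants, the Hamiltonian for $r$ blocks is
\begin{equation}
{\cal H}=\sum_{\nu=1}^{r}\sum_{i=1}^{14}
\Big[\tfrac12\big(\omega_\nu^2p_{\nu i}^2+q_{\nu i}^2\big)
+q_{\nu i}M_{\nu i}\Big].
\label{ham}
\end{equation}
The frequencies enter only through the masses $\omega_\nu^{-2}$. The
couplings of a block are specified by the $I$-invariant quadratic form
$K_\nu(X)=\sum_i(\tr M_{\nu i}X)^2$. Every positive definite invariant form
on the traceless symmetric operators defines a block: the $M_{\nu i}$ are the
images of an orthonormal basis under its square root. We use only such
blocks. Our result is the following.

\begin{quote}\itshape
There are a finite $r$ and one set of matrices $M_{\nu i}$ with these two
properties.

(i) The minima of the lowest adiabatic sheet form a projective space
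$\mathbb{RP}^4$. On it the lowest electronic state is nondegenerate, and it
changes sign around every noncontractible loop.

(ii) For each $\Gamma\in\{A,T_1,T_2,G,H\}$ there is a nonempty open set of
masses for which the ground level of (\ref{ham}) is exactly one multiplet of
symmetry $\Gamma$.
\end{quote}

We first reduce the problem to the construction of a separate system for each
$\Gamma$. We then show that weakly coupled fast modes produce an adjustable
potential on the trough of a slow block. With this potential we build
tunneling networks, whose lowest levels follow from group theory.

Write $x\circ e=\frac12(|x\rangle\langle e|+|e\rangle\langle x|)$, and let
$m(x)$ be the vector with components $\langle x,M_{\nu i}x\rangle$. We call a
system \emph{flat} if $|m(x)|^2=\sum_\nu K_\nu(x\circ x)$ is constant on $S$.
Using the electronic state as the variable~\cite{OP,Ceulemans}, the lowest
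sheet of a flat system is
\begin{equation}
\min_{x\in S}\big[\tfrac12|q|^2+q\cdot m(x)\big]
=\tfrac12\,{\rm dist}\big(q,-m(S)\big)^2-\tfrac12|m|^2 .
\label{sheet}
\end{equation}
Since $m(x)$ is an injective affine function of $x\circ x$, the trough
$-m(S)$ is an embedded copy of $S/\{\pm1\}$. At $q=-m(x)$ an electronic state
$x'$ has energy $\frac12|m(x)-m(x')|^2-|m|^2$, which is minimal only for
$x'=\pm x$. Thus every flat system has property (i).

\emph{Blocks can be switched off by making them light.} Give some blocks a
common frequency $\Omega\to\infty$. Their part of (\ref{ham}) is
$\sum_i(c_i^\dagger c_i-\frac12M_i^2+\frac12\Omega)$, where
$c_i=\sqrt\Omega\,b_i+M_i/\sqrt2$ and the $b_i$ are the phonon annihilators.
By Schur's lemma $\sum M_i^2$ is a scalar. For $\Omega\ge1$,
\[
\sum c_i^\dagger c_i\ \ge\ \Omega^{-1/2}\sum c_i^\dagger c_i\ \ge\
\tfrac12\Omega^{1/2}\sum b_i^\dagger b_i-C\Omega^{-1/2}.
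\]
Conversely, let $\Psi_0$ be an eigenstate of the remaining system, times the
vacuum of the $b_i$. On the trial state
$(1-(2\Omega)^{-1/2}\sum M_ib_i^\dagger)\Psi_0$ each $c_i$ gives
$O(\Omega^{-1/2})$. By the min-max principle the levels of each symmetry
converge, after a common shift, to those of the remaining system.

A union of flat systems is flat, and switching off all its blocks leaves an
$H$ ground state. The levels are continuous in the masses, so a ground level
made of one multiplet keeps its symmetry on an open set. Finally, the outer
automorphism of $I\simeq A_5$ fixes $A,G,H$ and exchanges $T_1$ with $T_2$.
It turns a flat system with a $T_2$ ground state into one with a $T_1$ ground
state. It is therefore enough to find three flat systems, with ground states
$T_2$, $G$ and $A$.

All three contain the same slow block, of frequency $\omega\to0$. Let
$L_1,L_2,L_3$ be the real antisymmetric generators of rotations on $V$, with
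$\sum L_a^2=-6$. For traceless $X$ put
\begin{equation}
B_0(X)=\tr X^2,\qquad K_0(X)=\tr X^2+\tfrac14\sum_a\tr(L_aXL_aX).
\label{slow}
\end{equation}
On operators of angular momentum $l$ one has
$\sum L_aXL_a=\frac12[l(l+1)-12]X$. Hence $K_0$ has weights $\frac14$ for
$l=2$ and $2$ for $l=4$. The slow block, with form $K_0$, is thus the
spherical model of Ref.~\cite{MD99} at equal frequencies and a particular
ratio of couplings. It is flat, with $K_0(x\circ x)=\frac{11}{10}$.

At the point $-m(x)$ of its trough the electronic Hamiltonian is
$-|x\rangle\langle x|+\frac14\sum|L_ax\rangle\langle L_ax|$ plus a scalar.
The electronic excitation energies are therefore the eigenvalues of
\[
D_x=1+\tfrac14\sum_a|L_ax\rangle\langle L_ax|\qquad\mbox{on }x^\perp .
\]
Let $x=\sum\lambda_jn_jn_j^T$, with $\lambda_1\ge\lambda_2\ge\lambda_3$.
Taking the generators along the axes $n_j$, we find the eigenvectors and
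eigenvalues
\begin{equation}
e_{ij}=(n_in_j^T+n_jn_i^T)/\sqrt2,\qquad
w_{ij}=1+\tfrac12(\lambda_i-\lambda_j)^2 .
\label{gaps}
\end{equation}
The fourth eigenvalue is $1$, and $\tr D_x=\frac{11}2$. The lowest sheet is
flat along the trough, but the gaps to the upper sheets vary. Fast modes are
sensitive to these gaps.

Add finitely many blocks with fixed frequencies $\Omega$ and weak couplings
$\omega N_i$, and let $B(X)=\sum(\tr N_iX)^2$. Define an operator $B_x$ on
$x^\perp$ by $\langle e,B_xe\rangle=B(x\circ e)$. With the slow coordinates
frozen at $-m(x)$, the second-order shift due to one such block is
\[
-\tfrac12\omega^2\Big(B(x\circ x)+\tr\big[B_x\,\Omega(\Omega+D_x)^{-1}\big]\Big).
\]
By Schur's lemma $B(x\circ x)+\tr B_x=\langle x,\sum N_i^2x\rangle$ is
constant. Up to a constant, the total shift is then $\omega^2U(x)$, with
\begin{equation}
U(x)=\tfrac12\sum_{\rm fast\ blocks}\tr\big[B_xD_x(\Omega+D_x)^{-1}\big].
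\label{U}
\end{equation}
\emph{As $\omega\to0$, after a common shift and division by $\omega^2$, the
$k$-th level of ${\cal H}$ of each symmetry tends to the $k$-th level of that
symmetry of}
\begin{equation}
{\cal H}_U=-\tfrac12\Delta+V_0+U,\qquad\phi(-x)=-\phi(x).
\label{eff}
\end{equation}
Here $\Delta$ is the Laplacian of the metric $ds^2$ induced on $S$ by the
slow trough. The function $V_0$ is smooth, even, rotation invariant and
independent of the fast blocks. The restriction to odd functions is the Berry
phase.

To prove this, measure energies from the bottom of the slow trough and drop
the zero-point energy of the fast modes. Let $\xi$ be the distance of the
slow coordinates $q$ from their trough. By (\ref{sheet}), the Hamiltonian at
frozen $q$ is at least $\frac12\xi^2-C\omega^2$. We may therefore impose
Dirichlet conditions on a thin tube $\xi<R$. Indeed, the error of the usual
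partition of unity is at most $C_R\omega^2\xi^2$, which moves levels of order
$\omega$ by $O(\omega^3)$.

In the tube, analytic perturbation theory gives a simple, uniformly isolated
lowest eigenvalue $\frac12\xi^2+\omega^2(U+{\rm const})+O(\omega^3)$, with
$U$ extended smoothly off the trough. Its real normalized eigenvector $\chi$
is odd on the double cover of the tube, and has derivatives bounded uniformly
in $\omega$. Decompose $\Psi=\phi\chi+\Psi'$, with $\phi$ odd and
$\Psi'\perp\chi$. Using
$\langle\chi,\nabla\Psi'\rangle=-\langle\nabla\chi,\Psi'\rangle$ and one
integration by parts, the cross term in the kinetic energy is at most
\[
C\omega^2\|\phi\|_{H^1}\|\Psi'\|\le
c\|\Psi'\|^2+C'\omega^4\|\phi\|_{H^1}^2 ,
\]
with $c$ as small as we wish. The gap absorbs the first term, and the second
moves the levels by $O(\omega^3)$. We are left with a scalar operator for
$\phi$, with the additional potential $\frac12\omega^2\|\nabla\chi\|^2$.

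The last step is the usual one for constrained motion~\cite{JK}. The metric
of the tube is the orthogonal sum of the flat metric of the ten-dimensional
normal fibers and of a horizontal part, equal to $ds^2$ within a factor
$1+O(R)$. Absorbing the square root of the volume factor into $\phi$ adds a
smooth potential of order $\omega^2$, which together with the previous one
defines $V_0$. Up to errors $O(R)$ in the terms of order $\omega^2$, we have
an isotropic oscillator in the fibers, plus $\omega^2$ times the operator
(\ref{eff}) written with the horizontal Laplacian. The two commute, because
parallel transport rotates the fibers. On the rotation-invariant ground state
of the oscillator the horizontal Laplacian is $\Delta$, and the other
oscillator states lie higher by an amount of order $\omega$. All steps
respect the symmetry. Letting $\omega\to0$ and then $R\to0$ proves the claim.

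We now ask which potentials can be produced. Call a function on $S$
\emph{attainable} if, up to constants, it is a uniform limit of potentials
(\ref{U}) of flat systems. Sums of attainable functions are attainable.
Suppose that, for an attainable $U$, the ground level of (\ref{eff}) is one
multiplet $\Gamma$. This remains true for a close enough approximation of
$U$, and hence for a flat system (\ref{ham}) with finitely many blocks and
small $\omega$.

\emph{For every invariant quadratic form $B$, definite or not, and every
continuous real $\varphi$, the function $\tr[B_x\varphi(D_x)]$ is
attainable.} The spectrum of $D_x$ lies in $[1,2]$. A measure on this
interval which annihilates all the functions $w/(\Omega+w)$ annihilates
$w,w^2,\dots$, and so vanishes. Thus $\varphi(w)$ is a uniform limit of
finite sums $\frac12\sum\beta_\nu w/(\Omega_\nu+w)$. By adding a term with
very large $\Omega_\nu$ we can arrange $\sum\beta_\nu=0$. At frequency
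$\Omega_\nu$ we place the form
\begin{equation}
\beta_\nu B+c_\nu(\Omega_\nu B_0+K_0),
\label{trick}
\end{equation}
which is positive definite for large $c_\nu$. From (\ref{slow}),
$(\Omega B_0+K_0)_x=\frac12(\Omega+D_x)$. So the second term of (\ref{trick})
contributes to (\ref{U}) only the constant $\frac14c_\nu\tr D_x$, and the
first terms give the desired approximation. The system is flat, because $B_0$
and $K_0$ are flat and $\sum\beta_\nu=0$.

These potentials have a simple geometric description. Let $v$ run over unit
vectors along the six fivefold axes, and put $s_j=(v\cdot n_j)^2$. For a
polynomial $F(s_1,s_2,s_3)$ write $[F]=\sum_vF(s)$, an $I$-invariant function
of the frame $(n_1,n_2,n_3)$. Let $\sigma=\lambda_2$, which is odd in $x$ and
satisfies $|\sigma|\le1/\sqrt6$. \emph{Let $F_\sigma$ have degree at most
three, with coefficients continuous in $\sigma$ and compactly supported in
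$(0,1/\sqrt6)$. Then the even function equal to $[F_\sigma]$ for
$\sigma\ge0$ is attainable.}

Indeed, $\lambda_{1,3}=-\frac12\sigma\pm(\frac12-\frac34\sigma^2)^{1/2}$. As
$\sigma$ crosses $(0,1/\sqrt6)$, the gaps $w_{12},w_{23},w_{13}$ sweep
monotonically the disjoint intervals $(1,\frac54)$, $(\frac54,\frac74)$,
$(\frac74,2)$. Taking $\varphi$ supported in one of them, we attain
$B(x\circ e_{ij})$ times an arbitrary compactly supported continuous function
of $\sigma$. The form $B_0$ gives the functions of $\sigma$ alone. For two
more forms, put $u_v=vv^T-\frac13$, define $\Pi_v$ by
$\langle x,\Pi_vx'\rangle=xv\cdot x'v$, and let
\[
B_1(X)=\sum_v\langle u_v,Xu_v\rangle\tr(\Pi_vX),\qquad
B_2(X)=4\sum_v\langle Xu_v,\Pi_vXu_v\rangle-2B_1(X).
\]
With $\lambda\cdot s=\sum\lambda_ks_k$ and
$\lambda^2\cdot s=\sum\lambda_k^2s_k$, substitution of (\ref{gaps}) gives
\begin{align*}
B_1(x\circ e_{ij})&=(\lambda_i+\lambda_j)\,\big[s_is_j\,\lambda\cdot s\big],\\
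B_2(x\circ e_{ij})&=\big[2s_is_j\,\lambda^2\cdot s
+\tfrac12(s_i+s_j)(\lambda\cdot s)^2\big].
\end{align*}
The factors $\lambda_i+\lambda_j$ do not vanish in our range of $\sigma$.

Since $I$ has no invariant harmonic of degree $2$ or $4$, $[F]$ is
independent of the frame when $\deg F\le2$. As $\sum s_j=1$, it remains to
span the four-dimensional space of cubic forms on the plane $\sum s_j=0$. The
three products $s_is_j$ span the quadratic forms on this plane, so $B_1$
supplies all multiples of $\lambda\cdot s$. These vanish at
$s=(\lambda_2-\lambda_3,\lambda_3-\lambda_1,\lambda_1-\lambda_2)$. The cubic
supplied by $B_2$ does not, since there $\lambda^2\cdot s$ is a nonzero
Vandermonde determinant. We thus have a basis depending continuously on
$\sigma$, and the claim follows.

Our networks will lie in the hypersurface $\Sigma=\{\sigma=0\}$. Its points
are $y=(n_1n_1^T-n_3n_3^T)/\sqrt2$, and $y\to-y$ exchanges the axes $n_1$ and
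$n_3$. For a symmetry axis $c$ of $I$, let $C_j(c)\subset\Sigma$ be the
circle $n_j=c$. We call it a \emph{ring} when $c$ is threefold or fivefold.
Two distinct circles $C_j(c)$ and $C_{j'}(c')$ meet only if $j\ne j'$ and
$c\perp c'$. No two threefold or fivefold axes are perpendicular, so the
rings are disjoint.

Take a twofold axis as $z$. The plane normal to it contains six axes: twofold
ones at azimuths $0^\circ$ and $90^\circ$, fivefold ones at $\pm\theta_5$,
and threefold ones at $\pm\theta_3$. Here $\cos2\theta_5=1/\sqrt5$, so that
$\theta_5\approx31.7^\circ$, and $\theta_3\approx69.1^\circ$. The vectors $v$
are the cyclic permutations of $(\cos\theta_5,\pm\sin\theta_5,0)$. We need
nonnegative functions $Z=[F]$, with $\deg F\le3$, which vanish on prescribed
sets.

\emph{The $I$-orbit of any ring is the zero set of such a $Z$.} The function
$\Phi(n)=\sum_v(v\cdot n)^6$ equals $\frac{26}{25}$, $\frac45$ and
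$\frac{34}{45}$ on the fivefold, twofold and threefold axes. It is therefore
a basic invariant of the reflection group $I_h$. The Jacobian of the basic
invariants vanishes only on the mirrors~\cite{Humphreys}, so all critical
points of $\Phi$ on the sphere lie on mirror circles. On such a circle $\Phi$
is a nonconstant trigonometric polynomial of degree at most six. It has at
most twelve critical points, and the six axes account for all of them. Hence
we may take $Z=\frac{26}{25}-[s_j^3]$ for fivefold rings and
$Z=[s_j^3]-\frac{34}{45}$ for threefold rings.

\emph{The $I$-orbit of any point of $C_j(z)$ whose frame contains no fivefold
axis is the zero set of such a $Z$, which depends continuously on the point.}
Relabel the frame for the moment so that $n_3=z$ and $n_1$ has azimuth
$\theta$. Set
\begin{equation}
Z=[s_3\ell^2],\qquad \ell=s_1-s_2-\zeta\,(s_3-\tfrac35),\qquad
\zeta=\sqrt5\cos2\theta\ne\pm1 .
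\label{Z}
\end{equation}
In the given frame two of the $v$ have $s_3=0$. The other four have
$s_3=\frac12(1\pm1/\sqrt5)$ and
$s_1-s_2=\sqrt5\,(s_3-\frac35)\cos2\theta$. Thus $Z=0$.

Conversely, suppose $Z=0$ in some frame. Every $v$ not normal to $n_3$ is
then a null vector of the quadratic form $\ell$, whose eigenvalues
$\pm1+\frac35\zeta$ and $-\frac25\zeta$ are distinct. The six matrices $vv^T$
are linearly independent, since $(v\cdot v')^2=\frac15$ for $v\neq v'$. So a
form vanishing on five of the axes is a multiple of $v'v'^T-\frac15$, where
$v'$ is the sixth, and it has a repeated eigenvalue. At least two of the $v$
must therefore be normal to $n_3$. This makes $n_3$ a twofold axis, which we
rotate to $z$ by an element of $I$. The equation $\ell=0$ now gives $n_1$ the
azimuth $\pm\theta$, and a half-turn in $I$ exchanges these two frames. This
proves the claim.

We can now define three networks, invariant under $\hat I=I\times\{\pm1\}$.
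Let $a$ be the half-turn about $z$, and $b$ the half-turn about the axis at
azimuth $0^\circ$. Let $r_5$ and $r_3$ be the rotations by $72^\circ$ and
$120^\circ$ about the axes $c_5$ and $c_3$ at azimuths $\theta_5$ and
$\theta_3$. Each network is the $\hat I$-orbit of one arc and of one or two
rings:
\begin{center}
\begin{tabular}{clll}
\hline
target & arc & rings & stabilizer of $x_0$\\
\hline
$T_2$ & $n_1=z$, $n_2$ from $\theta_5$ to $\theta_3$ &
$C_2(c_5)$, $C_2(c_3)$ & $\{1,a\}$\\
$G$ & $n_2=z$, $n_1$ from $45^\circ$ to $\theta_3$ &
$C_1(c_3)$ & $\{1,a,-b,-ab\}$\\
$A$ & $n_2=z$, $n_1$ from $90^\circ$ to $\theta_3$ &
$C_1(c_3)$ & $\{1,a,b,ab\}$\\
\hline
\end{tabular}
\end{center}
Here $x_0$ is the initial point of the arc. We call its images the
\emph{wells}.

By the intersection rule and the list of azimuths, the arcs meet one another
and the rings of their network only at end points. They are attached to a
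ring at all the points where the frame contains a twofold axis. On $C_2(c_5)$
there are ten such points, and $-r_5$ takes each to a neighbor: it turns the
frame by $72^\circ-90^\circ=-18^\circ$. On $C_2(c_3)$ there are six, and
$-r_3$ takes each to a neighbor. On $C_1(c_3)$ there are three, permuted by
$r_3$.

Assign length $\frac14$ to the arcs, $\frac12$ to the edges of threefold
rings, and $1$ to the edges of fivefold rings. Edges of one kind are
congruent, so these are their lengths in a metric $2f\,ds^2$, with a constant
$f>0$ for each kind. Call two wells \emph{linked} if their distance in the
network is $1$. Any other two wells are at distance at least $\frac32$. In
the first network the wells linked to $x_0$ are $-r_5^{\pm1}x_0$ and
$-r_3^{\pm1}x_0$. In the other two they are the images of $r_3x_0$ under the
stabilizer of $x_0$.

No single $Z$ is needed for a whole network. We give its different parts
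different values of $\sigma$, inside a layer so thin that crossing it costs
almost nothing. A point $x$ near $\Sigma$ has coordinates $(\sigma,y)$, where
$y\in\Sigma$ has the same frame as $x$. We choose, in this order, a small
$\rho$, a large $\Lambda$, a small $\delta$, a large $\Lambda'$ and a
small~$\eta$.

Remove from the arc the points within an angle $\delta$ of a frame containing
a fivefold axis. As \emph{pieces} take the remaining closed subarcs and the
rings in the table, each with its constant $f_i$. Add one more piece, the
point of the arc at angle $\delta$ from $x_0$, with $f_i=0$. Choose
continuous cutoffs $0\le\alpha_i(\tau)\le1$ with disjoint compact supports in
$(0,1)$, each equal to $1$ on an interval. For a ring or for the single
point, let $Z_{i,\tau}$ be its function $Z$. For a subarc, let $Z_{i,\tau}$
be (\ref{Z}) at a point which traverses the subarc uniformly while
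$\alpha_i(\tau)=1$, and otherwise rests at its ends. Define
\begin{equation}
W(x)=\Lambda+\sum_i\alpha_i(\tau)\big(f_i+\Lambda'Z_{i,\tau}(y)-\Lambda\big),
\qquad\tau=\sigma/\eta\ge0,
\label{W}
\end{equation}
and $W(-x)=W(x)$. This function is nonnegative and $\hat I$-invariant, and
all its multiples are attainable.

Let $f_*$ be the smallest nonzero $f_i$, and fill the wells by setting
$Y=\max(W,f_*)$. For large $\Lambda'$ and small $\eta$ we have
$Y-W=\sum_xw_x$, where $x$ runs over the wells. The continuous functions
$w_x\ge0$ are permuted by $\hat I$. The support of $w_x$ lies within
$O(\delta)$ of $x$ and contains a zero of $W$. Let $d$ be the distance in the
metric $2Yds^2$, and fix $\epsilon=1/100$. \emph{The parameters can be chosen
so that, for $p\in{\rm supp}\,w_x$ and $p'\in{\rm supp}\,w_{x'}$, $d(p,p')$
is within $\epsilon$ of the network distance of $x$ and $x'$.} The case
$x=x'$ is included.

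For the upper bound, follow each piece or its image at the values of $\sigma$
where $\alpha_i=1$ and $Z_{i,\tau}=0$. There $Y=f_i$, and as $\eta\to0$ the
length tends to the network length. Passing between pieces by changing
$\sigma$ costs $O(\eta\sqrt{\max Y})$, and $\max Y$ does not depend on
$\eta$. The removed parts of the arcs, and the steps to $p$ and $p'$, are
covered at $\sigma=0$ at a cost $O(\delta\sqrt\Lambda)$.

For the lower bound, take $\Lambda'$ so large that
$\Lambda'Z_{i,\tau}\ge\Lambda$ wherever $y$ is farther than $\rho$ from the
orbit of piece $i$. Then $Y\ge\Lambda$ outside the $2\rho$-neighborhood of
the network. Inside it, away from the vertices, $Y$ is at least the constant
$f$ of the adjacent edge. If $\rho\sqrt\Lambda$ is large, a minimizing path
cannot leave the $3\rho$-neighborhood. Since $Y\ge f_*$, these paths have
bounded ordinary length. As $\rho\to0$ they converge along subsequences to
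paths in the network, and lower semicontinuity of length gives the bound.

We now fix $W$ and study (\ref{eff}) with $U=\kappa^2W$ and
$\kappa\to\infty$. Reducing a Schr\"odinger operator to a graph by tunneling
is a classical device~\cite{HS,Simon,CdV}. We give a direct argument, since
we need the signs of the amplitudes and know nothing about the shape of the
wells. Let $E$ be the lowest odd level. Trial functions concentrated near the
zeros of $W$ give $-C\le E\le o(\kappa^2)$. So the operator
$P=-\frac12\Delta+V_0+\kappa^2Y-E$, acting on all functions on $S$, is
positive, and its Green function is positive.

We use Varadhan's formula~\cite{Varadhan}: on a compact Riemannian manifold,
$-2t$ times the logarithm of the kernel of $e^{t\Delta/2}$ converges
uniformly to the squared distance as $t\to0$, and the same holds if a smooth
first-order term is added to $\Delta$. Apply it to $Y^{-1}\Delta$ and take
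the Laplace transform. This gives
\begin{equation}
P^{-1}(p,p')=\exp\big(-\kappa\,d(p,p')+o(\kappa)\big),
\label{green}
\end{equation}
uniformly away from the diagonal, with the lower bound valid uniformly
everywhere. The Green function decreases when the potential increases.
Enclosing $Y+(V_0-E)/\kappa^2$ between smooth functions close to $Y$
therefore justifies (\ref{green}) for our continuous $Y$.

With $w=\sum w_x$, consider the compact Birman-Schwinger operator
$Q=\kappa^2w^{1/2}P^{-1}w^{1/2}$. On odd functions its largest eigenvalue is
$1$, and the eigenspace carries the same representation as the ground level
of (\ref{eff}). Split $Q=Q_{\rm d}+Q_{\rm o}$ into the parts diagonal and
off-diagonal in the wells. By (\ref{green}),
$\|Q_{\rm o}\|\le e^{-(1-2\epsilon)\kappa}$. Each block of $Q_{\rm d}$ has a
positive kernel, hence a simple top eigenvalue $\mu$ with a positive
normalized eigenfunction $\psi_x$. By symmetry $\mu$ is the same for all
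wells, and $|\mu-1|\le\|Q_{\rm o}\|$.

We need a gap below $\mu$. Write $\psi_x=\kappa w_x^{1/2}u$, where
$u=\mu^{-1}P^{-1}\kappa w_x^{1/2}\psi_x>0$. Then $\|u\|_2\le C/\kappa$ and
$-\Delta u\le C\kappa^2u$. In four dimensions this implies
\[
u\le e^Ce^{\Delta/\kappa^2}u\le C'\kappa^2\|u\|_2\le C''\kappa .
\]
Thus $\kappa w_x^{1/2}\ge\psi_x/(C''\kappa)$. By (\ref{green}), the kernel of
the block is at least $\gamma\,\psi_x(p)\psi_x(p')$, with
$\gamma=e^{-2\epsilon\kappa}$. Subtracting this term leaves a nonnegative
kernel with the positive eigenfunction $\psi_x$, whose norm is therefore
$\mu-\gamma$. So the gap is at least $\gamma$.

The same estimates bound the amplitudes
$t_{xx'}=\langle\psi_x,Q_{\rm o}\psi_{x'}\rangle\ge0$:
\begin{equation}
t_{xx'}\ge e^{-(1+2\epsilon)\kappa}\ \mbox{ for linked wells},\qquad
t_{xx'}\le e^{-(3/2-2\epsilon)\kappa}\ \mbox{ otherwise}.
\label{hop}
\end{equation}
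In each symmetry sector, the eigenvalues of $Q$ above $\mu-\gamma/2$ are
$\mu$ plus those of the matrix $t$, with an error
$O(\|Q_{\rm o}\|^2/\gamma)=O(e^{-(2-6\epsilon)\kappa})$. This error and the
unlinked amplitudes are exponentially smaller than every linked amplitude.
\emph{The ground level thus has the symmetry of the top odd eigenspace of the
matrix of linked amplitudes, provided that the gap below this eigenspace is
at least a constant times the smallest of them.}

What remains is group theory. The odd multiplets of symmetry $\Gamma$ on the
wells are the functions $gx_0\mapsto\langle u',gu\rangle$, with
$u'\in\Gamma$. Here $-1$ acts on $\Gamma$ as $-1$, and $u\in\Gamma$ is fixed
by the stabilizer of $x_0$. Hopping to the wells $g_ix_0$ acts on $u$ as
$\sum t_ig_i$.

In the first network $u$ is fixed by $a$, and the hopping operator is
\begin{equation}
-t_5(r_5+r_5^{-1})-t_3(r_3+r_3^{-1})\ \le\ 2t_5\cos36^\circ+t_3 .
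\label{T}
\end{equation}
A vector $u$ reaches the bound exactly when it satisfies two conditions: it
lies in the eigenspaces $e^{\pm4\pi i/5}$ of $r_5$, and it has no component
invariant under $r_3$. The first condition excludes $A$ and $T_1$.

In $H$ it forces $u\propto x_0$. The overlap of $x_0$ with the
$r_3$-invariant vector $c_3c_3^T-\frac13$ is $-(n_3\cdot c_3)^2/\sqrt2\ne0$,
so $H$ is excluded. For $G$, use the vectors of zero sum on five letters,
labeled so that $r_5$ is $k\to k+1$ and $a$ is $k\to-k$ modulo $5$. The first
condition forces $u_k\propto\cos(4\pi k/5)$. No entry vanishes, while the
three-cycle $r_3$ fixes two letters, so $G$ is excluded too.

In $T_2$, on the other hand, $r_5$ and $r_3$ act as rotations by $144^\circ$
and $120^\circ$. The half-turn $a$ conjugates each to its inverse, so its
axis $u$ is perpendicular to both of their axes. Both conditions hold, and
exactly one multiplet, of symmetry $T_2$, reaches the bound. The difference
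of the two sides of (\ref{T}) is $t_5R_5+t_3R_3\ge\min(t_3,t_5)(R_5+R_3)$,
with fixed nonnegative matrices $R_5$ and $R_3$. This provides the required
gap. \emph{The ground state is a $T_2$ triplet.}

In the second network $au=u$ and $bu=-u$. There is no such vector in $A$, and
there is one, up to normalization, in each of $T_1,T_2,G,H$. For unit $u$ the
hopping eigenvalue is a common positive multiple of $\langle u,r_3u\rangle$.
In the triplets $u$ is again perpendicular to the axis of $r_3$, and
$\langle u,r_3u\rangle=-\frac12$. In $H$ we have $u=x_0$, whose
$r_3$-invariant component has weight
$\frac32(c_3\cdot x_0c_3)^2\le\frac34$. Hence
$\langle u,r_3u\rangle\le\frac34-\frac12\cdot\frac14=\frac58$. In $G$,
labeling the letters so that $a=(12)(34)$, we have
$u=\frac12(1,1,-1,-1,0)$. The three-cycle $r_3$, being inverted by $a$, moves
$\{1,2,5\}$ or $\{3,4,5\}$. In both cases $\langle u,r_3u\rangle=\frac34$.
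\emph{The ground state is a $G$ quartet.}

In the third network $u$ is fixed by $a$ and $b$, and the quadratic form of
the hopping operator is again a positive multiple of
$\langle u,r_3u\rangle$. Its maximum $1$ requires $r_3u=u$. The elements
$a,b,r_3$ generate $I$, since the only proper subgroups of order divisible by
$12$ are tetrahedral and contain no $D_3$. \emph{The ground state is an $A$
singlet.} This completes the proof of (i) and (ii).

We add two remarks. First, the Berry phase is essential to the triplet and
quartet ground states. Without the parity condition, the operator (\ref{eff})
would have a nodeless, totally symmetric ground state for every $U$. The
phase permits the other symmetries, and the pattern of cheap paths selects
one, as in the picture of Ref.~\cite{MD00}. Here, however, the cheap paths
are invisible on the lowest adiabatic sheet, whose trough is exactly flat.
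They come from virtual transitions to the upper sheets, weighted by the
mass-dependent factors in (\ref{U}). In each of the three separate systems
the responsible modes carry only a fraction $O(\omega^2)$ of the JT energy.

Second, ours is an existence result. It gives no bound on the number of
modes, it uses widely separated frequencies, and the splittings (\ref{hop})
are exponentially small. It makes no prediction for C$_{60}^+$ itself, and it
leaves open the smallest number of modes for which a triplet or a quartet can
lie lowest.

In summary, the list of possible ground states of the linear icosahedral
quintet problem is the full list of irreducible representations,
$A,T_1,T_2,G,H$. (In $I_h$ the active modes are even, and all five have the
parity of the electronic level.) The three new cases answer the question of
Ref.~\cite{MD99} in the affirmative. Since one potential matrix produces all
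five, no criterion based only on Berry phases, conical intersections,
tangencies or JT energies can determine the ground-state symmetry of a
general many-mode linear system.

\end{document}
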